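\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{tha*}{Theorem A}
\newtheorem*{thb*}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\roman*)},leftmargin=7ex}

\newcommand{\N}{\mathbb N}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Undecidability of complementability in the bidual]{A Banach space with a basis whose complementability in the bidual\\ is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, by an explicit formula, a Banach space $X$ with a monotone Schauder basis that is complemented in $X^{**}$ if and only if the bounding number $\bb$ equals the dominating number $\dd$. The same equality is equivalent to the existence of an $X$-valued Banach limit, and to the existence of an $X$-valued invariant mean on any given infinite amenable group. All these assertions are therefore independent of ZFC. It follows that no condition quantifying only over separable objects can be proved to characterise the separable Banach spaces that are complemented in their biduals. When $\bb=\dd$, the projection has norm at most $1+\eps$, where $\eps>0$ is prescribed. This is sharp: we show that for projections of norm one such a characterisation does exist.
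\end{abstract}
\maketitle

\section{Introduction and the main result}

We regard a Banach space $X$ as a subspace of its bidual $X^{**}$. There is a bounded projection from $X^{**}$ onto $X$ precisely when $X$ is complemented in some dual space, and this hypothesis is what allows one to take limits of bounded nets in $X$ in a linear fashion. Dual spaces and $L_1$ satisfy it, whereas $c_0$ and the kernel of a quotient map $\ell_1\to L_1$ do not (\cite{lind}). This paper concerns the problem of recognising the spaces that satisfy it.

The general criteria are phrased in terms of averaging. Given a semigroup $S$, an \emph{$X$-valued invariant $\lambda$-mean} on $S$ is an operator $M\colon\ell_\infty(S,X)\to X$ with $\|M\|\leqslant\lambda$ that sends every constant function to its value and is invariant under left and right translations. For $S=(\N,+)$ one speaks of an \emph{$X$-valued Banach limit}. By the work of Bustos Domecq \cite{felix} and Kania \cite{kania}, $X$ is $\lambda$-complemented in $X^{**}$ if and only if every amenable semigroup carries an $X$-valued invariant $\lambda$-mean. Goucher and Kania \cite[Theorem~A]{GK} showed that the free Abelian group of rank $|X^{**}|$ suffices, and raised the question of using countable groups for separable spaces. If $X$ is separable and has the bounded approximation property, then a Banach limit is already enough (\cite[Theorem~4.2.5]{spaniards}).

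These criteria exchange an operator on one large space, $X^{**}$, for an operator on another, $\ell_\infty(S,X)$. For separable $X$ one would like a criterion involving only sequences, martingales, separable superspaces and the like. Such criteria exist for reflexivity, for the Radon--Nikod\'ym property, and for being isomorphic to a dual space. We prove that there is none for complementability in the bidual. In fact, the usual axioms of set theory do not decide whether one concrete space with a basis has this property.

For $f,g\in\N^\N$ write $f\leqslant^* g$ if $f(j)\leqslant g(j)$ for all but finitely many $j$. The \emph{bounding number} $\bb$ is the least size of a $\leqslant^*$-unbounded subset of $\N^\N$, and the \emph{dominating number} $\dd$ is the least size of a $\leqslant^*$-cofinal one. We have $\aleph_1\leqslant\bb\leqslant\dd\leqslant 2^{\aleph_0}$. The equality $\bb=\dd$ follows from the Continuum Hypothesis and from Martin's Axiom, while $\bb<\dd$ in Cohen's model (see \cite{blass}).

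\begin{tha*}
Let $0<\eps\leqslant1$ and let $X$ be the Banach space defined in \eqref{defX} below. Then $X$ has a monotone Schauder basis and is an $\ell_1$-sum of spaces isomorphic to $\ell_1$. The following assertions are equivalent.
\begin{enumerate}
\item $\bb=\dd$;
\item $X$ is $(1+\eps)$-complemented in $X^{**}$;
\item every amenable semigroup carries an $X$-valued invariant $(1+\eps)$-mean;
\item $X$ is complemented in $X^{**}$;
\item there is an $X$-valued invariant mean on $\N$ or on some infinite group.
\end{enumerate}
Whether or not these assertions hold, $X$ is $(1+\eps)$-complemented in every closed subspace of $X^{**}$ that contains $X$ and has density character at most $\bb$.
\end{tha*}

In particular, $X$ has the Schur and the Radon--Nikod\'ym properties. It is essential here that no set theory enters the definition of $X$. The space is the completion of the finitely supported functions on a countable set, under a norm given by finite combinatorial data (Remark~\ref{explicit}).

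A Banach space with a basis is determined by the norms of the rational combinations of the basis vectors, so it can be coded by a real number. The same is true of sequences in separable spaces, operators between such spaces, and Borel sets and measures on them. Statements that quantify only over objects of this kind are formulae of second-order arithmetic.

\begin{corollary}\label{nocriterion}
Suppose that ZFC is consistent, and let $X$ be the space of Theorem~A for $\eps=1$.
\begin{enumerate}
\item The assertions `$X$ is complemented in $X^{**}$' and `there is an $X$-valued Banach limit' are independent of ZFC.
\item There is no formula $\Phi$ of second-order arithmetic for which ZFC proves that a Banach space with a monotone basis is complemented in its bidual if and only if its code satisfies $\Phi$.
\end{enumerate}
\end{corollary}

Projections of norm one behave differently. A subspace $X$ of a Banach space $Y$ is \emph{locally $1$-complemented} if for every finite-dimensional $F\subseteq Y$ and every $\gamma>0$ there is an operator $F\to X$ of norm at most $1+\gamma$ that fixes each point of $F\cap X$.

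\begin{thb*}
A separable Banach space is $1$-complemented in its bidual if and only if it is $1$-complemented in every separable Banach space in which it is locally $1$-complemented.
\end{thb*}

This is a criterion of exactly the kind that Corollary~\ref{nocriterion} excludes for arbitrary projections. Thus the phenomenon in Theorem~A occurs for every constant greater than $1$, but not for the constant $1$.

The model for an undecidable splitting problem is Shelah's solution of the Whitehead problem \cite{shelah}. In Banach space theory, the closest result we know concerns twisted sums of $c_0$ and non-separable $C(K)$-spaces (\cite{MP,AMP}). We are not aware of an earlier separable space whose complementability in the bidual depends on additional axioms. Sums of renormed copies of $\ell_1$ are a classical source of examples (\cite{JL}). The combinatorial idea behind Lemmas~\ref{freepair} and~\ref{scale} goes back to Sierpi\'nski's decomposition of the plane under the Continuum Hypothesis; see Freiling \cite{freiling}. The proof of Theorem~B combines the Lindel\"of property, which Godefroy and Kalton \cite{ball} exploited for intersections of balls, with Ellis' method of minimal left ideals \cite{ellis}. That theorem has an algebraic analogue in the theory of equational compactness (\cite{MRN}).

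Let us outline the construction. Each summand of $X$ consists of the measures on the nodes of a countable family of trees. It lies in a dual space that also contains the measures on the branches. A projection has to, in effect, cut every branch at a finite height. The norm is arranged so that this can be done at a bounded cost only if there is a map $F\colon\N^\N\to\N^\N$ such that $f\leqslant^*F(g)$ or $g\leqslant^*F(f)$ for all $f$ and $g$. Such a map exists exactly when $\bb=\dd$. A single comparison of this kind affects the norm by a bounded factor, so in the $d$-th summand we nest the comparisons to depth $d$.

\section{Auxiliary facts}

We put $\N=\{0,1,2,\ldots\}$ and work with real scalars; the proofs of Theorems A and B apply unchanged to complex ones. The first lemma uses the argument of \cite[Lemma~2.1]{GK}.

\begin{lemma}\label{limit}
Suppose that there is an $X$-valued invariant $\lambda$-mean $M$ on $\N$ or on an infinite group. Then there is an operator $\Lambda\colon\ell_\infty(\N,X)\to X$ of norm at most $\lambda$ that maps every convergent sequence to its limit.
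\end{lemma}

\begin{proof}
It suffices to find an operator of norm at most $\lambda$ that sends constant sequences to their values and vanishes on finitely supported ones. A mean on $\N$ has these properties itself.

Let $M$ be a mean on an infinite group $G$. Choose a countably infinite subgroup, enumerated without repetitions as $\{g_n\colon n\in\N\}$, and a set $T$ of representatives of its right cosets. The sets $g_nT$ partition $G$, and we put $\Lambda((x_n))=M(\sum_nx_n\one_{g_nT})$, the sum being pointwise. For fixed $x\in X$, the functions $x\one_{g_nT}$ are translates of one another, so $M$ takes the same value $y$ on all of them. Adding $k$ of them gives $k\|y\|\leqslant\lambda\|x\|$ for every $k$, whence $y=0$.
\end{proof}

Let $\Delta=\{0,1\}^\N$. For $x\in\Delta$, let $\widehat x(0)<\widehat x(1)<\cdots$ list the positions of the ones in $x$, with the convention that $\widehat x(j)=0$ if $x$ has at most $j$ ones. The map $x\mapsto\widehat x$ is Borel, and every element of $\N^\N$ is pointwise dominated by some $\widehat x$. If $x$ has more than $j$ ones among its first $\ell$ terms, then $j\leqslant\widehat x(j)<\ell$, and these terms determine $\widehat x(j)$.

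\begin{lemma}\label{freepair}
Suppose that $\bb<\dd$. For every map $G\colon\Delta\to\N^\N$ there are $x^0,x^1\in\Delta$ such that $\widehat{x^0}\not\leqslant^*G(x^1)$ and $\widehat{x^1}\not\leqslant^*G(x^0)$.
\end{lemma}

\begin{proof}
Take $B\subseteq\Delta$ of size $\bb$ such that $\{\widehat x\colon x\in B\}$ is unbounded. The set $G(B)$ is not cofinal, so there is $x^0$ with $\widehat{x^0}\not\leqslant^*G(x)$ for every $x\in B$. Now choose $x^1\in B$ with $\widehat{x^1}\not\leqslant^*G(x^0)$.
\end{proof}

By a \emph{majorant} we mean a Borel map $F$ from a Borel set $\dom F\subseteq\Delta$ to $\N^\N$ such that
$$\widehat x\leqslant^*F(y)\quad\text{or}\quad\widehat y\leqslant^*F(x)\qquad(x,y\in\dom F).$$
We shall need a coherent choice of a majorant for each measure in a given family.

\begin{lemma}\label{scale}
Let $\mathcal N$ be a family of finite positive Borel measures on $\Delta$, and suppose that $|\mathcal N|\leqslant\bb$ or $\bb=\dd$. Then there are a family $\mathcal C\supseteq\mathcal N\cup\{0\}$ of finite positive Borel measures on $\Delta$ and majorants $F_\nu$ $(\nu\in\mathcal C)$ such that
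\begin{enumerate}
\item $\mathcal C$ is closed under addition, and $\nu\ll\nu'\in\mathcal C$ implies $\nu\in\mathcal C$;
\item $F_\nu$ is defined $\nu$-almost everywhere;
\item if $\nu\ll\nu'\in\mathcal C$, then $F_\nu=F_{\nu'}$ $\nu$-almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a finite positive measure $\nu$, choose $g_\nu\in\N^\N$ such that $\nu\{x\colon\widehat x(j)>g_\nu(j)\}\leqslant2^{-j}$ for all $j$. By the Borel--Cantelli lemma, $\widehat x\leqslant^*g_\nu$ for $\nu$-almost every $x$. Under either hypothesis there is a family $(g_\alpha)_{\alpha<\bb}$ such that every $g_\nu$ with $\nu\in\mathcal N$ satisfies $g_\nu\leqslant^*g_\alpha$ for some $\alpha$. Sets of size less than $\bb$ are bounded, so we may recursively choose $f_\alpha$ ($\alpha<\bb$) with $g_\alpha\leqslant^*f_\alpha$ and $f_\beta\leqslant^*f_\alpha$ for $\beta<\alpha$. The Borel sets
$$\Delta_\alpha=\{x\in\Delta\colon\widehat x\leqslant^*f_\alpha\}$$
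increase with $\alpha$. Let $\mathcal C$ consist of the finite positive measures concentrated on one of them. Then $\mathcal N\subseteq\mathcal C$ and (i) holds.

For $\nu\in\mathcal C$ put
$$J_\nu=\{\alpha<\bb\colon\nu(\Delta_\beta)<\nu(\Delta_\alpha)\text{ for all }\beta<\alpha\}.$$
This well-ordered set embeds in the real line in an order-preserving way, so it is countable. On the set $\bigcup_{\alpha\in J_\nu}\Delta_\alpha$, which is Borel and has full measure, define
$$\rk_\nu(x)=\min\{\alpha\in J_\nu\colon x\in\Delta_\alpha\},\qquad F_\nu(x)=f_{\rk_\nu(x)}.$$
The map $F_\nu$ is Borel. It is a majorant because $\rk_\nu(x)\leqslant\rk_\nu(y)$ implies $\widehat x\leqslant^*F_\nu(y)$.

For any $\alpha<\bb$, the least $\beta$ with $\nu(\Delta_\beta)=\nu(\Delta_\alpha)$ belongs to $J_\nu$, and $\Delta_\beta\subseteq\{\rk_\nu\leqslant\alpha\}\subseteq\Delta_\alpha$. Hence $\{\rk_\nu\leqslant\alpha\}=\Delta_\alpha$ up to a $\nu$-null set. If $\nu\ll\nu'\in\mathcal C$, it follows that $\{\rk_\nu\leqslant\alpha\}=\{\rk_{\nu'}\leqslant\alpha\}$ up to a $\nu$-null set. Applying this to the countably many $\alpha\in J_\nu\cup J_{\nu'}$, we obtain (iii).
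\end{proof}

Finally, we record the principle of local reflexivity (\cite{lindros}) in the form that we use.

\begin{theorem}\label{LR}
Every Banach space is locally $1$-complemented in its bidual.
\end{theorem}

\section{Proofs of the main results}

The proof of Theorem~B is short and does not depend on the construction, so we give it first.

\begin{proof}[Proof of Theorem B]
If $X$ is locally $1$-complemented in $Y$, then a pointwise weak* limit of the local operators along an ultrafilter is a contraction $Y\to X^{**}$ fixing $X$. This proves necessity.

For sufficiency, let $\mathcal S$ be the set of all linear contractions on $X^{**}$ that fix each point of $X$. It is closed under composition and compact in the pointwise weak* topology. We \emph{claim} that for every $z\in X^{**}$ there is $S\in\mathcal S$ with $Sz\in X$.

Let $Y$ range over the closed separable subspaces of $X^{**}$ that contain $X$ and $z$, and let $D_Y$ be the norm closure of
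$$\{Pz\colon P\text{ is a contractive projection from }Y\text{ onto }X\}.$$
By Theorem~\ref{LR} and the hypothesis, $D_Y\neq\varnothing$. The sets $D_Y$ decrease as $Y$ increases, so any countably many of them have a common point. Since $X$ is Lindel\"of, some $x\in X$ belongs to all of them. For each $Y$ and $n\in\N$ choose a contractive projection $P_{Y,n}\colon Y\to X$ with $\|P_{Y,n}z-x\|<2^{-n}$. Take an ultrafilter containing the tails of the directed set of pairs $(Y,n)$. The pointwise weak* limit of $P_{Y,n}$ along it is an element $S\in\mathcal S$ with $Sz=x$. This proves the claim.

By compactness and Zorn's lemma, there is a minimal non-empty closed set $\mathcal L\subseteq\mathcal S$ with $\mathcal S\mathcal L\subseteq\mathcal L$. Fix $T\in\mathcal L$. Given $z\in X^{**}$, use the claim to find $S\in\mathcal S$ with $x:=STz\in X$. The set $\{T'\in\mathcal L\colon T'z=x\}$ is closed and contains $ST$. It is stable under left multiplication by $\mathcal S$, as the members of $\mathcal S$ fix $x$. By minimality it equals $\mathcal L$, so $Tz=x\in X$. Thus $T$ is a contractive projection onto $X$.
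\end{proof}

\subsection{The space}
Fix $0<\eps\leqslant1$ and an integer $d\geqslant1$. For a finite or infinite sequence $p$, we denote by $p|k$ its initial segment of length $k$; if $p$ is infinite, then $p|\infty=p$.

An \emph{address} is a sequence
$$u=\big((a_1,b_1),\ldots,(a_n,b_n)\big),\qquad a_m\in\{0,1\},\ b_m\in\N,$$
of length $|u|=n\leqslant d$. Let $U$ be the set of addresses of length less than $d$, including the empty one. For a non-empty address $v$, let $v^-\in U$ be $v$ with its last term deleted; we call $v$ a \emph{child} of $v^-$.

For $u\in U$ of length $n$, let $K_u$ be the set of all finite and infinite words over the alphabet $\{0,1\}^{n+2}$. For a finite word $s\in K_u$, the \emph{cone} $[s]$ consists of all words in $K_u$ that have $s$ as an initial segment. The cones and their complements generate a compact metrisable topology on $K_u$, in which the finite words are isolated. We identify an infinite word in $K_u$ with a tuple
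$$(y_1,\ldots,y_n,x^0,x^1)\in\Delta^{n+2},$$
whose entries we call its \emph{coordinates}. Let $L$ be the topological disjoint union of the spaces $K_u$ ($u\in U$), and let $I\subseteq L$ be the countable set of finite words. We shall renorm the space $M(L)=C_0(L)^*$ of finite signed measures on $L$. The norm has two ingredients.

A \emph{labelling} is a map $\omega\colon U\times\{0,1\}\to\Delta$. It determines an infinite word in each $K_u$, namely
$$p_u(\omega)=\big(\omega(u|0,a_1),\ \ldots,\ \omega(u|(n-1),a_n),\ \omega(u,0),\ \omega(u,1)\big).$$
Thus $p_u(\omega)$ contains both labels of $u$, but only one of the two labels of each proper initial segment of $u$.

A \emph{configuration} is a triple $(H,\omega,k)$, where $\omega$ is a labelling, $k$ is a map from $U$ to $\N\cup\{\infty\}$, and $H\subseteq U$ is a set closed under taking initial segments, each member of which has at most $d$ children in $H$. For a bounded function $g$ on $L$ put
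$$N(g)=\sup_{(H,\omega,k)}\ \sum_{u\in H}\big|g\big(p_u(\omega)|k(u)\big)\big|,$$
the supremum being taken over all configurations. Every point of $L$ occurs in one of these sums and $|H|\leqslant d^d$, so $\|g\|_\infty\leqslant N(g)\leqslant d^d\|g\|_\infty$. The first ingredient is the dual norm
$$\rho(\mu)=\sup\Big\{\Big|\int\varphi\,d\mu\Big|\colon\varphi\in C_0(L),\ N(\varphi)\leqslant1\Big\}\qquad(\mu\in M(L)).$$

A \emph{test} is a triple $\tau=(H,\omega,\ell)$, where $H$ is a non-empty finite set of addresses closed under taking initial segments, $\omega$ is a labelling, and $\ell\colon H\setminus\{\varnothing\}\to\N$, subject to the following requirement. Every $u\in H\cap U$ has exactly $d$ children in $H$, which can be listed as $v_r=u^\frown(i_r,j_r)$ ($1\leqslant r\leqslant d$) in such a way that
\begin{enumerate}[label={\normalfont(T\arabic*)}]
\item $i_r\equiv r\pmod 2$ for all $r$, and $\ell(v_r)\leqslant j_{r+1}$ for $r<d$;
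\item for each $r$, the sequence $x=\omega(u,1-i_r)$ has more than $j_r$ ones among its first $\ell(v_r)$ terms, and $\ell(w)\leqslant\widehat x(j_r)$ for every $w\in H$ that properly extends $v_r$.
\end{enumerate}
In particular,
\begin{equation}\label{increasing}
j_1<\ell(v_1)\leqslant j_2<\ell(v_2)\leqslant\cdots\leqslant j_d<\ell(v_d).
\end{equation}
With a test we associate the cones
$$C_v=\big[\,p_{v^-}(\omega)|\ell(v)\,\big]\subseteq K_{v^-}\qquad(v\in H\setminus\{\varnothing\})$$
and the seminorm
$$\tau(\mu)=\sum_{v\in H\setminus\{\varnothing\}}d^{-|v|}\,|\mu(C_v)|\qquad(\mu\in M(L)).$$
As $H$ contains $d^n$ addresses of length $n$ for each $n\leqslant d$, we have
\begin{equation}\label{weight}
\sum_{v\in H\setminus\{\varnothing\}}d^{-|v|}=d.
\end{equation}

Let $E_d$ be the space $M(L)$ with the norm
$$\|\mu\|=\max\Big\{\rho(\mu),\ \frac\eps4\sup_\tau\tau(\mu)\Big\},$$
where $\tau$ runs over all tests. This norm is equivalent to the total variation norm. It is weak* lower semicontinuous because cones are compact and open. Hence $E_d$ is isometrically a dual space. Let $X_d\subseteq E_d$ be the subspace of measures concentrated on $I$; it is isomorphic to $\ell_1$. Finally, we put
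\begin{equation}\label{defX}
X=\Big(\bigoplus_{d\geqslant1}X_d\Big)_{\ell_1}\ \subseteq\ E=\Big(\bigoplus_{d\geqslant1}E_d\Big)_{\ell_1}.
\end{equation}
The space $E$ is again isometrically a dual space.

\begin{remark}\label{explicit}
If $\mu$ is supported on a finite subset of $I$, then in the formula for $\rho(\mu)$ one may restrict attention to functions $\varphi$ supported on the same set. For such $\varphi$, the sums defining $N(\varphi)$ involve only finitely many digits of the labelling. Likewise, the conditions (T1), (T2) and the cones of a test involve only finitely many digits of its labelling. The norm of $X$ is therefore defined in terms of finite objects alone, with no parameter other than $\eps$.
\end{remark}

A \emph{truncation} is a Borel map $h\colon L\to L$ such that for all $u\in U$ and $p\in K_u$, the word $h(p)\in K_u$ is an initial segment of $p$, possibly $p$ itself. We write $h_*\mu$ for the image of a measure $\mu$ under $h$.

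\begin{lemma}\label{basic}
Let $\mu\in E_d$.
\begin{enumerate}
\item $\int|g|\,d|\mu|\leqslant N(g)\rho(\mu)$ for every bounded Borel function $g$ on $L$.
\item $\rho(h_*\mu)\leqslant\rho(\mu)$ for every truncation $h$.
\item $\|g\mu\|\leqslant\|\mu\|$ if $|g|\leqslant1$ and $g$ is constant on each $K_u$.
\item $X_d$ has a monotone basis whose partial sum projections extend to contractions $R_n\colon E_d\to X_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $g\geqslant0$ is continuous with compact support, then $\int g\,d|\mu|$ is the supremum of $|\int\varphi\,d\mu|$ over continuous $\varphi$ with $|\varphi|\leqslant g$, and the inequality follows.

In general, by Lusin's theorem and the monotonicity of $N$, we may assume that $g$ is non-negative, upper semicontinuous and compactly supported. Then $g$ is the pointwise limit of a decreasing sequence of compactly supported continuous functions $\varphi_n$. The configurations form a closed subset of the compact space
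$$\{0,1\}^U\times\Delta^{U\times\{0,1\}}\times(\N\cup\{\infty\})^U.$$
On this set, the functions $(H,\omega,k)\mapsto\sum_{u\in H}\varphi_n(p_u(\omega)|k(u))$ are continuous, because $\varphi_n$ vanishes on all but finitely many $K_u$. They decrease pointwise to a function bounded by $N(g)$. By compactness, $\lim_nN(\varphi_n)\leqslant N(g)$. Since $\int g\,d|\mu|\leqslant N(\varphi_n)\rho(\mu)$ for every $n$, we obtain (i).

(ii) Applying $h$ to the words $p_u(\omega)|k(u)$ amounts to changing $k$. Hence $N(\varphi\circ h)\leqslant N(\varphi)$ for $\varphi\in C_0(L)$, and (i) applies.

(iii) We have $N(g\varphi)\leqslant N(\varphi)$, and each cone lies in a single $K_u$.

(iv) Enumerate $I$ as $s_1,s_2,\ldots$ so that every word comes after its proper initial segments, and let $I_n=\{s_1,\ldots,s_n\}$. To obtain $R_n\mu$, restrict $\mu$ to the union of those $K_u$ that meet $I_n$, and take its image under the map sending a word to its longest initial segment in $I_n$. By (i) and (ii), $\rho(R_n\mu)\leqslant\rho(\mu)$. Moreover,
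$$(R_n\mu)([s])=\begin{cases}\mu([s]),&s\in I_n,\\0,&s\in I\setminus I_n.\end{cases}$$
Thus $\tau(R_n\mu)\leqslant\tau(\mu)$ for every test, and $\|R_n\|\leqslant1$. Measures are determined by their values on cones, so $R_nR_m=R_{\min\{n,m\}}$. The range of $R_n$ is the $n$-dimensional space of measures on $I_n$, and the union of these ranges is dense in $X_d$. This proves (iv).
\end{proof}

\subsection{Cutting the infinite words}
A majorant $F$ prescribes a place at which to cut an infinite word. Let $u=((a_1,b_1),\ldots,(a_n,b_n))\in U$ and let $p=(y_1,\ldots,y_n,x^0,x^1)$ be an infinite word in $K_u$. If all coordinates of $p$ belong to $\dom F$, let $c_F(p)$ be the least $c\in\N$ such that
\begin{enumerate}[label={\normalfont(C\arabic*)}]
\item $c\geqslant F(y_m)(b_m)$ for $1\leqslant m\leqslant n$;
\item there is $i\in\{0,1\}$ with $\widehat{x^{1-i}}(j)\leqslant F(x^i)(j)$ for all $j\geqslant c$.
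\end{enumerate}
Such a number exists by the definition of a majorant. If some coordinate of $p$ lies outside $\dom F$, put $c_F(p)=\infty$. The function $c_F$ is Borel, so we obtain a truncation $h_F$ by setting $h_F(p)=p|c_F(p)$ for infinite words and $h_F(s)=s$ for finite ones.

The next lemma is the main estimate. Its point is that the constants do not depend on $d$, although the weights in a test add up to $d$.

\begin{lemma}\label{upper}
Let $F$ be a majorant, $h=h_F$, and $\mu\in E_d$. Then $\tau(\mu-h_*\mu)\leqslant4\rho(\mu)$ for every test $\tau$. Consequently,
$$\|h_*\mu\|\leqslant(1+\eps)\|\mu\|\quad\text{and}\quad\|\mu-h_*\mu\|\leqslant2\rho(\mu).$$
\end{lemma}

\begin{proof}
The last two inequalities follow from the first one and Lemma~\ref{basic}(ii). Let $\tau=(H,\omega,\ell)$. For $v\in H\setminus\{\varnothing\}$ we have $h^{-1}(C_v)\subseteq C_v$, and
$$D_v:=C_v\setminus h^{-1}(C_v)=\{p\in C_v\colon p\text{ is infinite and }c_F(p)<\ell(v)\}.$$
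Therefore $\tau(\mu-h_*\mu)\leqslant\int g\,d|\mu|$, where $g=\sum_vd^{-|v|}\one_{D_v}$. By Lemma~\ref{basic}(i), it suffices to prove that $N(g)\leqslant4$.

Fix an arbitrary labelling $\omega'$, and call $v\in H\setminus\{\varnothing\}$ \emph{active} if $p_{v^-}(\omega')\in D_v$. For $u\in H$ put
$$t(u)=\sum\big\{d^{|u|-|w|}\colon w\text{ is active and properly extends }u\big\}.$$
As $g$ vanishes on finite words, we only have to show that $t(\varnothing)\leqslant4$.

Let $u\in H\cap U$, and let $v_r=u^\frown(i_r,j_r)$ be its children in $H$, listed as in the definition of a test. Let $A$ be the number of active ones, and let $Z$ be the number of those with $t(v_r)=0$. We \emph{claim} that
\begin{equation}\label{count}
A\leqslant2Z+2.
\end{equation}
We may assume that $A>0$. Then $c_F(p)<\infty$ for $p=p_u(\omega')$. Let $i$ witness (C2) for $p$ and $c=c_F(p)$. By \eqref{increasing}, the condition $p\in C_{v_r}$ holds on an initial interval of indices $r$, and the condition $c_F(p)<\ell(v_r)$ holds on a final interval. So the indices of the active children form an interval. Hence there are at least $(A-2)/2$ indices $r$ such that $i_r=i$ and both $v_{r-1}$ and $v_r$ are active. It is enough to check that $t(v_r)=0$ for each such $r$.

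Put $x=\omega(u,1-i)$, $x'=\omega'(u,1-i)$ and $y=\omega'(u,i)$. Since $p\in C_{v_r}$, the sequences $x$ and $x'$ have the same first $\ell(v_r)$ terms, and (T2) gives $\widehat x(j_r)=\widehat{x'}(j_r)$. Since $v_{r-1}$ is active, $j_r\geqslant\ell(v_{r-1})>c_F(p)$, and (C2) gives $\widehat{x'}(j_r)\leqslant F(y)(j_r)$. Now let $w\in H$ properly extend $v_r$. The term of $w^-$ in position $|u|+1$ is $(i,j_r)$, and the coordinate of $p_{w^-}(\omega')$ in that position is $y$. By (T2) and (C1),
$$\ell(w)\leqslant\widehat x(j_r)\leqslant F(y)(j_r)\leqslant c_F\big(p_{w^-}(\omega')\big),$$
the last inequality being trivial if its right-hand side is infinite. Thus $w$ is not active. This proves \eqref{count}.

If $B\geqslant2$ and $t(v_r)\leqslant B$ for all $r$, then \eqref{count} yields
$$t(u)=\frac1d\Big(A+\sum_{r=1}^dt(v_r)\Big)\leqslant\frac{2Z+2+(d-Z)B}{d}\leqslant B+\frac2d.$$
We have $t(u)=0$ when $|u|=d$. By downward induction, $t(u)\leqslant2+2(d-|u|)/d$ for every $u\in H$, and so $t(\varnothing)\leqslant4$.
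\end{proof}

When $\bb<\dd$, every way of cutting all the infinite words at finite places is detected in full by some test.

\begin{lemma}\label{fulltest}
Suppose that $\bb<\dd$. For every function $c\colon L\setminus I\to\N$ there is a test $(H,\omega,\ell)$ such that
\begin{equation}\label{beyond}
c\big(p_{v^-}(\omega)\big)<\ell(v)
\end{equation}
for all $v\in H\setminus\{\varnothing\}$.
\end{lemma}

\begin{proof}
Let $u=((a_1,b_1),\ldots,(a_n,b_n))$ be an address and let $\bar y=(y_1,\ldots,y_n)\in\Delta^n$. By a \emph{partial test at $(u,\bar y)$} we mean a triple consisting of
\begin{itemize}
\item a finite set $H$ of addresses extending $u$, such that $u\in H$ and $v^-\in H$ for all $v\in H\setminus\{u\}$,
\item a labelling $\omega$ with $\omega(u|(m-1),a_m)=y_m$ for $1\leqslant m\leqslant n$, and
\item a map $\ell\colon H\setminus\{u\}\to\N$,
\end{itemize}
such that every member of $H\cap U$ has exactly $d$ children in $H$, these satisfy (T1) and (T2), and \eqref{beyond} holds for all $v\in H\setminus\{u\}$. These conditions depend on $\omega$ only through $\bar y$ and the labels of the members of $H\cap U$. We show by downward induction on $n$ that there is a partial test at every $(u,\bar y)$. The case $n=0$ is the assertion of the lemma.

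For $n=d$, take $H=\{u\}$. Let $n<d$. For all $i\in\{0,1\}$, $j\in\N$ and $x\in\Delta$, fix a partial test $\tau_{i,j,x}$ at $(u^\frown(i,j),(y_1,\ldots,y_n,x))$. Let $G(x)(j)\in\N$ be an upper bound for all values of $\ell$ in $\tau_{0,j,x}$ and $\tau_{1,j,x}$. Lemma~\ref{freepair} provides $x^0,x^1\in\Delta$ such that, for each $i\in\{0,1\}$,
\begin{equation}\label{often}
\widehat{x^{1-i}}(j)>G(x^i)(j)\quad\text{for infinitely many }j.
\end{equation}
In particular, $x^0$ and $x^1$ both have infinitely many ones.

Let $p=(y_1,\ldots,y_n,x^0,x^1)\in K_u$ and $\ell_0=c(p)$. For $r=1,\ldots,d$ in turn, let $i_r\in\{0,1\}$ be the parity of $r$, choose $j_r\geqslant\ell_{r-1}$ satisfying the inequality in \eqref{often} for $i=i_r$, and put
$$v_r=u^\frown(i_r,j_r),\qquad\ell_r=\widehat{x^{1-i_r}}(j_r)+1.$$
Then $c(p)\leqslant j_1<\ell_1\leqslant j_2<\ell_2\leqslant\cdots$. The addresses $v_r$ are thus distinct, and the partial tests $\tau_{i_r,j_r,x^{i_r}}$ have disjoint sets of addresses.

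Let $H$ be the union of these sets together with $u$, and keep the labels and the values of $\ell$ that the partial tests assign on them. Put $\ell(v_r)=\ell_r$, $\omega(u,i)=x^i$ and $\omega(u|(m-1),a_m)=y_m$, and choose the remaining labels arbitrarily. For $w\in H\cap U$ extending some $v_r$, the word $p_w(\omega)$ is the same as in the corresponding partial test, so the required conditions persist at $w$. At $u$, conditions (T1) and (T2) hold by the choice of $j_r$, $\ell_r$ and $G$. Finally, $p_u(\omega)=p$ and $c(p)<\ell_r$ for every $r$, which is \eqref{beyond} for $v_r$.
\end{proof}

\begin{lemma}\label{lower}
If $\bb<\dd$, then every bounded projection $P$ from $E_d$ onto $X_d$ satisfies $\|P\|\geqslant\eps d/16-1$.
\end{lemma}

\begin{proof}
For an infinite word $p\in K_u$, let $\xi_p$ be the restriction to $K_u$ of the measure $P\delta_p$. Since $\xi_p$ is concentrated on finite words, there is $c(p)\in\N$ such that $|\xi_p|$ gives mass at most $1/2$ to the words of length greater than $c(p)$. Apply Lemma~\ref{fulltest} to this function $c$ to get a test $\tau=(H,\omega,\ell)$. Put $H_0=H\cap U$, $p_u=p_u(\omega)$, and
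$$\sigma=\sum_{u\in H_0}(\delta_{p_u}-\xi_{p_u}).$$
If $v\in H$ is a child of $u$, then the cone $C_v\subseteq K_u$ contains $p_u$ and consists of words of length at least $\ell(v)>c(p_u)$. Hence $|\sigma(C_v)|\geqslant1/2$, and \eqref{weight} gives
\begin{equation}\label{large}
\|\sigma\|\geqslant\frac\eps4\,\tau(\sigma)\geqslant\frac{\eps d}{8}.
\end{equation}

For $\eta\in\{-1,1\}^{H_0}$, put
$$\mu_\eta=\sum_{u\in H_0}\eta_u\delta_{p_u},\qquad g_\eta=\sum_{u\in H_0}\eta_u\one_{K_u}.$$
Then $\sigma$ is the average of the measures $g_\eta\cdot(\mu_\eta-P\mu_\eta)$ over all $\eta$. By Lemma~\ref{basic}(iii), $\|\sigma\|\leqslant\max_\eta\|\mu_\eta-P\mu_\eta\|$.

The triple $(H_0,\omega,k)$ with $k\equiv\infty$ is a configuration, so $\rho(\mu_\eta)\leqslant1$. Let $D\subseteq\Delta$ be the finite set of all coordinates of the words $p_u$ ($u\in H_0$). The constant map $F$ on $D$ whose value is the pointwise maximum of the functions $\widehat x$ ($x\in D$) is a majorant. The measure $\mu'_\eta=(h_F)_*\mu_\eta$ belongs to $X_d$, so it is fixed by $P$. By Lemma~\ref{upper},
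$$\|\mu_\eta-P\mu_\eta\|\leqslant(1+\|P\|)\,\|\mu_\eta-\mu'_\eta\|\leqslant2(1+\|P\|).$$
Comparison with \eqref{large} completes the proof.
\end{proof}

\subsection{Projections and means}
We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{basic}(iv), every $X_d$ has a monotone basis. Any enumeration of the union of these bases that respects the order within each of them is a monotone basis of $X$. As $E$ is a dual space, there is a contractive projection $E^{**}\to E$. Composing it with the second adjoint of the inclusion $X\to E$, we get a contraction $Q\colon X^{**}\to E$ that fixes $X$.

We prove the implication (i) $\Rightarrow$ (ii) and the final assertion of the theorem together. Let $Y$ be a closed subspace with $X\subseteq Y\subseteq X^{**}$, and suppose that $\bb=\dd$ or that $Y$ has density character at most $\bb$. Choose a dense set $D\subseteq Y$, of size at most $\bb$ in the latter case.

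For $\mu\in E_d$, restrict $|\mu|$ to the infinite words of $K_u$, take the images of this restriction under the $|u|+2$ coordinate maps, and add all these measures over $u\in U$. The result is a positive measure $\widetilde\mu$ on $\Delta$ of mass at most $(d+1)|\mu|(L)$. Apply Lemma~\ref{scale} to the family of all $\widetilde\mu$, where $\mu$ is a component of $Qy$ for some $y\in D$. We obtain a family $\mathcal C$ and majorants $F_\nu$. By Lemma~\ref{scale}(i),
$$E_d^0=\{\mu\in E_d\colon\widetilde\mu\in\mathcal C\}$$
is a linear subspace of $E_d$ containing $X_d$. For $\mu\in E_d^0$, define
$$P_d\mu=(h_{F_\nu})_*\mu,\qquad\text{where }\nu\in\mathcal C\text{ and }\widetilde\mu\ll\nu.$$
By Lemma~\ref{scale}(ii) and (iii), for $|\mu|$-almost every infinite word, the maps $F_\nu$ and $F_{\widetilde\mu}$ are defined and agree at all of its coordinates. Thus $h_{F_\nu}$ and $h_{F_{\widetilde\mu}}$ agree and take values in $I$, $|\mu|$-almost everywhere. It follows that $P_d\mu$ does not depend on $\nu$ and belongs to $X_d$.

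Any two members of $E_d^0$ and all their linear combinations can be treated with the same $\nu$, so $P_d$ is linear. It fixes $X_d$, and $\|P_d\|\leqslant1+\eps$ by Lemma~\ref{upper}. Consequently, $(\bigoplus_dP_d)\circ Q$ is defined on the linear span of $X\cup D$, takes values in $X$, fixes $X$, and has norm at most $1+\eps$. Its continuous extension to $Y$ is the required projection. When $\bb=\dd$, we may take $Y=X^{**}$, which gives (ii).

A projection $X^{**}\to X$ of norm $\lambda$, composed with the weak* average against a scalar invariant mean, yields an $X$-valued invariant $\lambda$-mean on any amenable semigroup (\cite[Theorem~A]{GK}). This proves (ii) $\Rightarrow$ (iii) and (iv) $\Rightarrow$ (v). The implications (ii) $\Rightarrow$ (iv) and (iii) $\Rightarrow$ (v) are immediate.

It remains to prove (v) $\Rightarrow$ (i). Let $\Lambda$ be given by Lemma~\ref{limit}. Fix $d$, let $\pi_d\colon X\to X_d$ be the coordinate projection, and let $R_n\colon E_d\to X_d\subseteq X$ be the contractions of Lemma~\ref{basic}(iv). Since $R_n\mu\to\mu$ for $\mu\in X_d$, the formula
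$$\mu\mapsto\pi_d\Lambda\big((R_{n+1}\mu)_{n\in\N}\big)\qquad(\mu\in E_d)$$
defines a projection onto $X_d$ of norm at most $\|\Lambda\|$. This bound does not depend on $d$, so Lemma~\ref{lower} rules out $\bb<\dd$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nocriterion}]
Part (i) follows from Theorem~A, as the equality $\bb=\dd$ is independent of ZFC.

For (ii), suppose that such a formula $\Phi$ exists. By Remark~\ref{explicit}, a code for $X$ is definable in second-order arithmetic without parameters. Substituting it into $\Phi$, we obtain a sentence of second-order arithmetic that is provably equivalent to $\bb=\dd$. Start with a model of $\bb<\dd$ and force with the countable partial functions from $\omega_1$ to $\mathbb R$. This forcing is countably closed, so it adds no real numbers, and it makes the Continuum Hypothesis true (see \cite[Chapter~VII]{kunen}). The truth value of our sentence is therefore unchanged, while $\bb=\dd$ holds in the extension. This is a contradiction.
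\end{proof}

The two models in this proof have the same space $X$, the same dual $X^*$ and the same space $\ell_\infty(\mathbb Z,X)$. An $X$-valued invariant mean on $\mathbb Z$ exists in one of them and not in the other.

\subsection{Spaces with separable dual}
The space $X$ is built from copies of $\ell_1$, and its dual is not separable. We do not know whether this can be avoided.

\begin{quote}
\emph{Is there an explicitly defined Banach space with separable dual whose complementability in the bidual is independent of ZFC?}
\end{quote}

\end{document}
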